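# On the Value of Lookahead in Real Time Coding at High Resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

A memoryless real valued source is sent over a discrete memoryless channel of capacity $C$, with $n$ channel uses per source symbol. The encoder sees $d$ symbols ahead, and the decoder reproduces each symbol without delay. Under the loss $|u-\hat u|^\alpha$, the least average distortion decays exponentially in $n$. We study its exponent $F(d)$, for which Shannon's limit is $\alpha C$.

With feedback, we bound $F(d)$ for every channel and every $d$ by an explicit expression in Gallager's function. On erasure channels this expression is the exact exponent, for every lookahead and every $\alpha>0$. On every channel of positive dispersion $V$, the gap $\alpha C-F(d)$ has exact order $e^{-2Cd/(\alpha V)}$.

Without feedback, the gap is at least of order $1/d$ on every such channel. It has exact order $d^{-1/2}$ when all transition probabilities are positive, as on the binary symmetric channel. Feedback therefore turns a polynomial approach to Shannon's limit into an exponential one.

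## I. Introduction

### A. Motivation and Related Work

A source emits one symbol per time slot, and each symbol must be reproduced by the end of its slot. The encoder is allowed to see $d$ symbols ahead. How much distortion does this lookahead remove, and how much of it is needed to approach Shannon's limit?

Asnani and Weissman [1] sought the optimal distortion at each fixed $d$, with and without feedback. They expressed it through average cost optimality equations and computed bounds for $d=1$ in a binary example. Structural results for real time codes go back to [2], [3], and stationary and finite memory codes are treated in [4]. These results describe optimal policies, but give neither a closed form in $d$ nor a rate of convergence. For block codes at a fixed bandwidth ratio, [5] shows that convergence can be as slow as the inverse square root of the block length.

We take up the question at high resolution, where the source is analog and each symbol is allotted many channel uses. For a single symbol or a single block, this is the classical modulation and estimation problem [6]. Burnashev [7] found its exponent on the wideband Gaussian channel for $\alpha\ge2$. Merhav [8] bounded it on discrete memoryless channels in terms of Gallager's function, and [9] treats band-limited channels. In these works all symbols share one deadline.

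Staggered deadlines have been studied for streams of bits. Pinsker [10] and Sahai [11] showed that the error exponent with delay obeys the sphere packing bound without feedback, and Sahai showed that feedback can exceed it. Guo and Kostina [12] treat lossless streaming with variable length codes. In those problems the amount of data is prescribed, whereas here the encoder may lower the resolution of a symbol when the channel has been poor. Control of this kind, at fixed rates, leads to the inverse square laws of [13], [14].

### B. Contributions and Organization of the Paper

Let $E_0$ be Gallager's function of the channel, and put

$$
\Phi(d)=\inf_{m\ge1}\left[\frac1m\sum_{k=1}^{m}kE_0\!\left(\frac{\alpha}{k}\right)+d\,E_0\!\left(\frac{\alpha}{m}\right)\right].\tag{1}
$$

We prove the following.

1. With feedback, $F(d)\le\Phi(d)$ on every channel, with equality on erasure channels. To our knowledge, this is the first closed form for the distortion exponent at every lookahead.
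2. With feedback, $\alpha C-F(d)=\Theta(e^{-2Cd/(\alpha V)})$ on every channel with $V>0$. A finite lookahead attains Shannon's exponent if and only if $V=0$.
3. Without feedback, the gap is $\Omega(1/d)$ when $V>0$, and is $\Theta(d^{-1/2})$ when all transition probabilities are positive.

Several tools are borrowed. The converses use a change of measure in the manner of Haroutunian [15], and one of them uses Pinsker's genie [10], [11]. The scheduler uses Edmonds' greedy algorithm [16]. The code for general channels builds on posterior matching [17], [18], with the random rotations of Li and El Gamal [19]; see [20] for posterior matching with causally arriving bits.

Section II formulates the problem and Section III collects preliminaries. Section IV proves the converse with feedback. Section V attains it on erasure channels, and Section VI treats general channels. Section VII removes the feedback. Sections VIII and IX summarize and conclude. Four auxiliary proofs are deferred to the appendices.

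## II. Problem Formulation

Logarithms are natural. We write $\mathrm{KL}$ for relative entropy, $h$ for differential entropy, and $U^i$ for the source up to index $i$. The system has the following components.

- *Source:* i.i.d. real symbols $U_i$ with a bounded density and $\mathsf E e^{c|U_i|}<\infty$ for some $c>0$. Uniform and Gaussian sources qualify.
- *Channel:* a memoryless channel $W$ with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C>0$. Every output is reachable, and $W_x$ denotes the row $W(\cdot|x)$. Each slot contains $n$ channel uses.
- *Encoder:* each input in slot $i$ is a function of $U^{i+d}$ and, when feedback is present, of all earlier outputs.
- *Decoder:* at the end of slot $i$, it forms $\hat U_i$ from all outputs so far.

**Definition 1 (Distortion exponent).** Fix $\alpha>0$. With the infimum taken over all feedback policies, let

$$
D_n(d)=\inf\ \limsup_{N\to\infty}\frac1N\sum_{i=1}^N\mathsf E|U_i-\hat U_i|^\alpha,
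\qquad
F(d)=\lim_{n\to\infty}-\frac1n\log D_n(d).
$$

Upper bounds on $F(d)$ refer to the limit superior in $n$, and lower bounds to the limit inferior. The exponent without feedback is $F^{NF}(d)$.

With unlimited lookahead, the distortion is the distortion-rate function at rate $nC$, whose exponent is $\alpha C$.

**Note 1 (Reductions for converses).** The distribution function $H$ of the source is Lipschitz. Replacing $(U_i,\hat U_i)$ by $(H(U_i),H(\hat U_i))$ multiplies the distortion by at most a constant. We may thus take $U_i$ uniform on $[0,1]$ and $\hat U_i\in[0,1]$.

Suppose that $F>0$ and $D_n(d)<e^{-nF}$ for infinitely many $n$, and fix $m$. Averaging over disjoint groups shows that some policy has $m$ consecutive symbols, of indices above $d$, each with distortion at most
$$\delta=c_me^{-nF},$$
where $c_m$ does not depend on $n$. Renumber this *group* as $U_1,\dots,U_m$. The slots that can describe it in time are $1-d,\dots,m$, and $Y$ denotes their outputs. Let $\Omega$ consist of the other source symbols and the outputs before slot $1-d$. The group is independent of $\Omega$.

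**Note 2 (Reductions for achievability).** We clip each symbol to $[-\beta n,\beta n]$ and describe it by the digits of its position in this interval. For a large constant $\beta$, clipping contributes at most $e^{-n\alpha C}$ to the distortion. If an unclipped symbol has its leading $n\ell$ nats decoded correctly, its loss is at most $(2\beta n)^\alpha e^{-n\alpha\ell}$. In any case that loss is at most $(2\beta n)^\alpha$.

Our policies may use shared and private randomness, which can be removed as follows. Suppose every symbol has expected loss at most $\delta$. Fix a realization of the randomness with average loss at most $\delta$ over $N$ symbols. Restart the policy every $N+d$ slots, and estimate the $d$ skipped symbols by zero. For large $N$, the average distortion is at most $2\delta$.

## III. Gallager's Function and Dispersion: Background and Preliminaries

For $\rho>0$, Gallager's function is
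$$E_0(\rho)=\max_Q\ -\log\sum_y\Big(\sum_xQ(x)W_x(y)^{1/(1+\rho)}\Big)^{1+\rho}.$$
It satisfies $E_0(\rho)\le\rho C$, and it has the dual form [21, Theorem 5.6.5], [22]

$$
E_0(\rho)=\min_R\max_x\ -(1+\rho)\log\sum_yW_x(y)^{\frac1{1+\rho}}R(y)^{\frac{\rho}{1+\rho}},\tag{2}
$$

where $R$ ranges over output distributions. Let $R^\rho$ attain the minimum. Let $W^\rho_x$ be the distribution proportional to $W_x^{1/(1+\rho)}(R^\rho)^{\rho/(1+\rho)}$. Substitution in (2) gives

$$
\mathrm{KL}(W^\rho_x\|W_x)+\rho\,\mathrm{KL}(W^\rho_x\|R^\rho)\le E_0(\rho)\qquad\text{for every }x.\tag{3}
$$

Let $P^*$ be the capacity-achieving output distribution. It is positive, and $\mathrm{KL}(W_x\|P^*)\le C$, with equality on the support of every capacity-achieving input [21]. Let $V_x$ be the variance of $\log(W_x/P^*)$ under $W_x$. The *dispersion* $V$ is the minimum of $\sum_xQ(x)V_x$ over capacity-achieving $Q$ [23].

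**Lemma 1.** As $\rho\to0$, we have $E_0(\rho)\le\rho C-\rho^2V/2+O(\rho^3)$.

For a sequence $G$, define

$$
\Phi_G(d)=\inf_{m\ge1}\frac1m\Big[\sum_{k=1}^mG(k)+d\,G(m)\Big].\tag{4}
$$

Thus $\Phi=\Phi_{G_0}$, where $G_0(k)=kE_0(\alpha/k)$.

**Lemma 2.** Let $a>0$ and $0\le G\le\alpha C$.

(i) If $G(k)\le\alpha C-a/k+O(k^{-2})$, then $\alpha C-\Phi_G(d)\ge c\,e^{-\alpha Cd/a}$ for some $c>0$ and all $d\ge0$.

(ii) If $G$ is nondecreasing, $G(1)>0$ and $G(k)\ge\alpha C-a/k-O(k^{-2})$, then $\alpha C-\Phi_G(d)\le c'e^{-\alpha Cd/a}$ for some $c'$ and all $d\ge0$.

The proofs are in Appendices A and B.

## IV. Real Time Coding with Feedback: A Converse for Every Lookahead

We degrade the channel while a group of symbols is in transit. Each symbol is charged only for the degradation that precedes its own deadline, so the best degradation changes whenever a deadline passes.

**Theorem 3.** For every channel and every $d\ge0$, $F(d)\le\Phi(d)$.

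*Proof.* Take $F$ and a group of $m$ symbols as in Note 1. For a channel use $t$ in slots $1-d,\dots,m$, let $k_t$ be the number of the group's deadlines that are still ahead. It equals $m$ for $d+1$ slots, and then $m-1,\dots,1$ for one slot each.

Let $\tilde P$ be the law of the system when use $t$ is governed by $W^{\alpha/k_t}$. A tilde marks quantities computed under $\tilde P$. Put

$$
p_t=\tilde{\mathsf E}\,\mathrm{KL}\big(W^{\alpha/k_t}_{X_t}\big\|W_{X_t}\big),\qquad
r_t=\tilde{\mathsf E}\,\mathrm{KL}\big(W^{\alpha/k_t}_{X_t}\big\|R^{\alpha/k_t}\big).
$$

By (3), $k_tp_t+\alpha r_t\le G_0(k_t)$. The input $X_t$ is determined by the source and the earlier outputs, so the chain rule gives
$$\tilde I(U_1,\dots,U_m;Y\mid\Omega)\le\sum_tr_t.$$

Let $A_j$ be the sum of $p_t$ through the end of slot $j$. This is the relative entropy of $\tilde P$ with respect to the true law, restricted to the source and the outputs through slot $j$.

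Put $Z_j=|U_j-\hat U_j|+\delta^{1/\alpha}$. Under the true law, $\mathsf EZ_j^\alpha\le2^{\alpha+1}\delta$. The Donsker–Varadhan inequality therefore gives
$$\alpha\,\tilde{\mathsf E}\log Z_j\le A_j+\log(2^{\alpha+1}\delta).$$
Uniformly in $\hat u$, the integral of $1/(|u-\hat u|+\delta^{1/\alpha})$ over $u\in[0,1]$ is $O(n)$. Comparison with the normalized integrand gives $\tilde h(U_j|\hat U_j)\le\tilde{\mathsf E}\log Z_j+O(\log n)$. Hence

$$
\alpha\,\tilde h(U_j|\hat U_j)\le A_j-nF+O(\log n).\tag{5}
$$

Under $\tilde P$, the group is still uniform and independent of $\Omega$. Also $\sum_jA_j=\sum_tk_tp_t$. Summing (5), we obtain

$$
-\alpha\sum_tr_t\le\alpha\,\tilde h(U_1,\dots,U_m|Y,\Omega)\le\sum_tk_tp_t-mnF+O(\log n).
$$

Thus $mnF\le\sum_tG_0(k_t)+O(\log n)$. Letting $n\to\infty$ gives $mF\le\sum_{k\le m}G_0(k)+dG_0(m)$. ∎

**Note 3.** For a block of $k$ symbols sent in $k$ slots and decoded together, $k_t=k$ throughout. The same proof bounds the exponent by $G_0(k)$, which is the type of bound given in [8] without feedback. By Lemma 1, such block codes have a gap of at least $\alpha^2V/(2k)-O(k^{-2})$, even with feedback.

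## V. Real Time Coding with Feedback: Erasure Channels

### A. A Scheduling Lemma

Measure time in slots, and divide each slot into $L$ steps. Relabel the source so that symbol $j\ge0$ arrives at time $j$ and is due at time $j+d+1$.

At the end of each step, an amount $s\ge0$ of *service* is revealed. It may be divided among the symbols that had arrived, and were not yet due, at the start of the step. Let $\ell_j$ be the total given to symbol $j$.

Let $G$ be a bounded, nondecreasing, concave sequence with $G(0)=0$. The *charge* of a step with service $s$ is
$$\kappa=\sup_{k\ge1}\frac{[G(k)/L-\alpha s]^+}{k}.$$
By definition,

$$
k\kappa+\alpha s\ge G(k)/L\qquad\text{for all }k\ge0.\tag{6}
$$

In our applications, the charge measures how unlikely the step was.

**Lemma 4.** Let $0<F<\Phi_G(d)$. There are a constant $T$ and a causal allocation rule such that, for every service sequence and every $j$,

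$$
\alpha\ell_j\ge F-K_j,\tag{7}
$$

where $K_j$ is the sum of the charges of the steps in $[j-T,\ j+d+1]$.

*Proof.* The rule works in rounds. A round opens at an integer time $t_0$, the first at time $0$, and concerns the symbols $j\ge t_0$. Let $K$ be the charge accumulated in the round. Define the *debt* of symbol $j$ as
$$b_j=F-K-\alpha\ell_j.$$
This includes symbols yet to arrive. For a finite set $S$ of symbols, write $b(S)=\sum_{j\in S}b_j$ and

$$
f_t(S)=\int_t^\infty G\big(|\{j\in S:\ j+d+1>u\}|\big)\,du.
$$

The function $f_t$ is nondecreasing and submodular, since $G$ is nondecreasing and concave. At each step boundary $t$ we maintain

$$
b(S)\le f_t(S)\quad\text{for every finite set $S$ of symbols due at time $t$ or later.}\tag{8}
$$

When symbol $j$ is due, (8) with $S=\{j\}$ gives $b_j\le0$.

*Future symbols.* Suppose that $S$ has $m\ge1$ members, all arriving at time $t$ or later. Its $l$-th smallest member is due no earlier than $t+d+l$. Therefore
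$$f_t(S)\ge(d+1)G(m)+\sum_{k<m}G(k)\ge mF\ge b(S).$$
In particular, (8) holds when a round opens.

*One step.* Consider the step from $t$ to $t'=t+1/L$, with service $s$ and charge $\kappa$. Let $\mathcal A$ be the set of symbols of the round that may be served. For finite sets $S$ of symbols due at $t'$ or later, define
$$e(S)=b(S)-\kappa|S|-f_{t'}(S),$$
using the debts at time $t$. This function is supermodular.

Since $f_t(S)-f_{t'}(S)=G(|S|)/L$, inequalities (8) and (6) give $e(S)\le\alpha s$. If $S$ does not meet $\mathcal A$, its members arrive at $t'$ or later, and the preceding paragraph gives $e(S)\le0$.

For $B\subseteq\mathcal A$, put
$$\bar e(B)=\sup\{e(S):S\cap\mathcal A\subseteq B\}.$$
Taking unions and intersections of admissible sets shows that $\bar e$ is supermodular. It is also nondecreasing, with $\bar e(\emptyset)=0$ and $\bar e(\mathcal A)\le\alpha s$.

Give symbol $j\in\mathcal A$ the service $x_j/\alpha$, where
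$$x_j=\bar e(\mathcal A_{\le j})-\bar e(\mathcal A_{<j}).$$
The $x_j$ are nonnegative and sum to at most $\alpha s$. For $j\in B$, supermodularity gives $x_j\ge\bar e(B_{\le j})-\bar e(B_{<j})$. Summing over $B$ gives $\sum_{j\in B}x_j\ge\bar e(B)$, which is (8) at time $t'$.

Adding $j$ to a set raises $e$ by at most $b_j-\kappa$, so $x_j\le[b_j-\kappa]^+$. Thus no symbol is served beyond its debt.

Spend any remaining service on the positive debts in $\mathcal A$, without overpaying. If no positive debt remains in $\mathcal A$, the round ends. Service is then discarded until the next arrival, which opens a new round.

*Length of a round.* Since $F<\Phi_G(d)\le\sup G$, some $k$ has $G(k)>F$. Suppose a round is still open after time $\tau$. Then $K<F$, and no service has been discarded. At most $\tau+1$ symbols have been served, each by at most $F/\alpha$. Summing (6) gives
$$kF+(\tau+1)F\ge\tau G(k).$$
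Hence $\tau\le T:=(k+1)F/(G(k)-F)$.

The round of symbol $j$ therefore opens no earlier than $j-T$. The symbol has $b_j\le0$ when it is due or when its round ends, whichever comes first. This proves (7). ∎

### B. The Exact Exponent

The $q$-ary erasure channel with erasure probability $\epsilon\in(0,1)$ has
$$E_0(\rho)=-\log\big(\epsilon+(1-\epsilon)q^{-\rho}\big).$$

**Theorem 5.** On the erasure channel with feedback, $F(d)=\Phi(d)$ for every $d\ge0$ and every $\alpha>0$.

*Proof.* Theorem 3 gives the upper bound. For the lower bound, fix $L$ and $0<F<\Phi(d)$. Discarding fewer than $L$ uses per slot, assume that $L$ divides $n$. Since $E_0$ is concave and increasing with $E_0(0)=0$, the sequence $G=G_0$, with $G(0)=0$, satisfies the hypotheses of Lemma 4.

The encoder keeps a queue of $q$-ary digits, initially $n/L$ dummies. It repeats the first digit until that digit is received, and then removes it. If $N$ digits are received during a step, the service is $s=(N\log q)/n$.

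At the end of the step, the encoder applies Lemma 4. For each symbol it appends as many further digits as the allocation permits, rounding down. It then restores the queue length to $n/L$ with dummies. The decoder knows the erasures, and hence knows the meaning of each digit.

When symbol $j$ is due, at most $n/L$ of its digits remain in the queue. At most $(d+1)L$ have been lost to rounding. By Note 2 and (7), its expected loss is at most

$$
n^{O(1)}q^{\alpha n/L}e^{-nF}\,\mathsf Ee^{nK_j}+e^{-n\alpha C}.
$$

Since $G\le\alpha C$, the terms with $k>n$ contribute at most $\alpha C/n$ to a charge. Consequently,

$$
e^{n\kappa}\le e^{\alpha C}+\sum_{k\le n}\exp\Big(\frac{nG(k)}{kL}-\frac{\alpha ns}{k}\Big).
$$

Each summand has mean one, by the formula for $E_0$. The steps are independent, and $K_j$ involves a bounded number of them. Thus $\mathsf Ee^{nK_j}=n^{O(1)}$, uniformly in $j$.

The exponent is therefore at least $F-(\alpha\log q)/L$. Let $L\to\infty$ and $F\uparrow\Phi(d)$. ∎

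### C. Computing $F(d)$

Take the binary erasure channel with $\epsilon=1/2$ and squared error. Then $\alpha C=\log2$ and $G_0(k)=\log2-k\log\cosh((\log2)/k)$. The table gives the exponent as a fraction of Shannon's. Its last row uses Theorem 8 below.

| Lookahead $d$ | 0 | 1 | 2 |
|---|---|---|---|
| With feedback, exact | 0.678 | 0.988 | 0.9993 |
| Without feedback, upper bound | 0.678 | 0.830 | 0.885 |

With feedback, one symbol of lookahead closes about 96% of the gap.

## VI. Real Time Coding with Feedback: General Channels

**Theorem 6.** If $V>0$, there are constants $c_1,c_2>0$, depending only on $W$ and $\alpha$, such that for all $d\ge0$,

$$
c_1e^{-2Cd/(\alpha V)}\le\alpha C-F(d)\le c_2e^{-2Cd/(\alpha V)}.
$$

If $V=0$, then $F(d)=\alpha C$ for all sufficiently large $d$.

For example, with squared error on the binary symmetric channel of crossover probability $0.3$, the gap has order $e^{-\lambda d}$ with $\lambda=C/V\approx0.546$.

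The lower bound on the gap follows from Theorem 3 and Lemmas 1 and 2(i), with $a=\alpha^2V/2$. For the upper bound, the difficulty is that the decoder does not know how good the channel has been. We let each hypothesis about the source run its own copy of the scheduler.

### A. The Coding Scheme

Choose a capacity-achieving $Q$ that attains $V$. Merging letters with identical rows, assume that the letters in its support have distinct rows. Let $q_0$ be the least positive value of $Q$, and put

$$
\Lambda(\rho)=-\log\sum_{x,y}Q(x)W_x(y)^{1-\rho}P^*(y)^\rho,\qquad0\le\rho<1.
$$

This function is concave, and $\Lambda(\rho)=\rho C-\rho^2V/2+O(\rho^3)$. Fix $0<\theta\le\min(\alpha,1/2)$ such that $\Lambda$ increases on $[0,\theta]$. Define
$$\rho_k=\min(\alpha/k,\theta),\qquad G(k)=k\Lambda(\rho_k),\qquad G(0)=0.$$
Then $G$ is concave and nondecreasing, $0<G(1)\le G(k)\le\alpha C$, and
$$G(k)=\alpha C-\frac{\alpha^2V}{2k}+O(k^{-2}).$$
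We use Lemma 4 with this $G$, with $L=1$, and with any $0<F<\Phi_G(d)$.

Divide a circle of unit circumference into arcs of lengths $Q(x)$, one for each letter in the support. For an arc $I$, let $W_I$ be the average of the corresponding rows over $I$.

**Lemma 7.** There is $c>0$ such that an arc $I$ of any length in $(0,1)$, placed uniformly at random, satisfies
$$\mathsf E\sum_y\sqrt{W_I(y)W_{I^c}(y)}\le e^{-c}.$$

The proof is in Appendix C.

Both terminals maintain a binary tree whose leaves carry masses that sum to one. One leaf, known to the encoder, is the *true leaf*. Put $\eta=q_0^n/n$. Initially the root is halved until every mass is at most $\eta$, and the true leaf is chosen uniformly.

- *Transmission.* At each channel use, lay the leaves around the circle in tree order, with lengths equal to their masses. Apply a fresh shared uniform rotation. The encoder picks a uniform point in the true leaf and sends the letter under it. On output $y$, the mass of a leaf occupying the arc $I$ is multiplied by $W_I(y)/P^*(y)$.

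- *Splitting.* At the end of each slot, every leaf is halved repeatedly until its descendants have mass at most $\eta$. If this takes $p$ levels, the leaf's service is $s=(p\log2)/n$.

- *Labelling.* Apply the rule of Lemma 4 to the service history of that leaf and its ancestors. Label the $p$ levels by the next unsent bits of the symbols served, rounding down, and by dummies for the remainder. The true leaf descends according to these bits, each added modulo two to a fresh shared uniform key bit.

- *Decoding.* At time $j+d+1+d_0$, consider the leaves that existed at time $j+d+1$. Choose the one whose descendants have the largest total mass. Read the bits labelled $j$ along its path and remove the key.

The constant $d_0$ is chosen below. The scheme has lookahead $d+d_0$.

Because of the key, every descent is uniform and independent of the past, and the evolution of the tree is independent of the source. By induction, the masses are the posterior probabilities of the true leaf given the outputs and rotations. Given these, and the next rotation, the next output has law $P^*$.

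### B. Proof of Theorem 6

*Step 1: Growth of the true leaf.* One channel use multiplies a mass by at most $1/q_0$. Thus every leaf has mass at most $1/n$ throughout a slot.

Condition on the past, including the true leaf, and let $0\le\rho\le\theta$. The multiplier of the true leaf has moment of order $-\rho$ equal to $\mathsf E\sum_yW_I(y)^{1-\rho}P^*(y)^\rho$. The leaf lies inside the arc of letter $x$ with probability at most $Q(x)$. It meets a boundary between letters with probability at most $|\mathcal X|/n$, and in that case the sum is at most one.

The moment is therefore at most $e^{-\Lambda(\rho)}+|\mathcal X|/n$. If $e^{n\sigma}$ is the product of the multipliers over one slot, then

$$
\mathsf E[e^{-\rho n\sigma}\mid\text{past}]\le Be^{-n\Lambda(\rho)},\tag{9}
$$

where $B$ is a constant.

Write the mass of the true leaf at the start of a slot as $\eta e^{-nz}$, so that $z\ge0$. After that slot and its splitting, the value is $z'=z-\sigma+s$. If $s>0$, then $nz'<\log2$. Hence $e^{n\theta z'}\le e^{n\theta(z-\sigma)}+2$. For large $n$, (9) and induction give

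$$
\mathsf Ee^{n\theta z}\le4\quad\text{at every slot boundary.}\tag{10}
$$

*Step 2: Charges on the true path.* The charge satisfies $\kappa\le\sup_k[\Lambda(\rho_k)-\rho_ks]^+$. We claim that

$$
\kappa+\theta(z'-z)\le\sup_k[\Lambda(\rho_k)-\rho_k\sigma]^++\frac{\log2}{n}.\tag{11}
$$

There are three cases.

- If $z'\le z$, use $\theta(z'-z)\le\rho_k(z'-z)$ and $\sigma=s-(z'-z)$.
- If $z'>z$ and $s=0$, the left side is $\Lambda(\theta)-\theta\sigma$, and $\rho_1=\theta$.
- If $z'>z$ and $s>0$, then $\sigma<s$ and $z'-z<(\log2)/n$.

In the supremum in (11), a term with $k>n$ is at most $\alpha C/n$ when $\sigma\ge0$. When $\sigma<0$, it is at most the term with $k=1$. So (9) gives

$$
\mathsf E\big[e^{n(\kappa+\theta z'-\theta z)}\mid\text{past}\big]\le2(e^{\alpha C}+Bn).
$$

Iterate this over the boundedly many slots in $K_j$. Using (10) at the start and $z\ge0$ at the end gives $\mathsf Ee^{nK_j}=n^{O(1)}$. By (7), the true path satisfies

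$$
\mathsf Ee^{-n\alpha\ell_j}\le n^{O(1)}e^{-nF},\tag{12}
$$

uniformly in $j$.

*Step 3: Identifying the true leaf.* Fix a leaf present at a slot boundary, with mass $\pi_0$. Let $\pi_u$ be the total mass of its descendants $u$ channel uses later. These descendants always occupy a single arc.

In the filtration of the outputs and rotations, $\pi_u$ is a martingale. By Lemma 7, each use multiplies the conditional mean of $\sqrt{\pi_u(1-\pi_u)}$ by at most $e^{-c}$. Conditionally on that filtration at the slot boundary,

$$
\mathsf E[\pi_u(1-\pi_u)]\le\min\{\pi_0,\ e^{-cu}\sqrt{\pi_0}\}\le\pi_0^{1-\theta}e^{-2\theta cu}.
$$

The error probability of choosing the largest mass is at most $\mathsf E\sum\pi_u(1-\pi_u)$, summed over the leaves at that boundary. Since masses are posterior probabilities, (10) gives
$$\mathsf E\sum\pi_0^{1-\theta}=\eta^{-\theta}\,\mathsf Ee^{n\theta z}\le4\eta^{-\theta}.$$
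With $u=d_0n$, the error probability is at most

$$
4n\exp\big(-n\theta[2cd_0-\log(1/q_0)]\big).
$$

Choose $d_0$, depending only on $W$ and $\alpha$, so that this is at most $4ne^{-n\alpha C}$.

*Step 4: Conclusion.* Rounding loses at most $d+1$ bits per symbol. By Note 2, (12) and Step 3, every symbol has expected loss at most $n^{O(1)}e^{-nF}$. Therefore
$$F(d+d_0)\ge\Phi_G(d).$$

For $V>0$, Lemma 2(ii) gives the upper bound on the gap. The shift by $d_0$, and the finitely many smaller lookaheads, affect only $c_2$.

For $V=0$, we have $\Lambda(\rho)=\rho C$, so $G(k)=\alpha C$ for all large $k$. Once $dG(1)\ge\sum_k(\alpha C-G(k))$, formula (4) gives $\Phi_G(d)=\alpha C$. Theorem 3 gives $F(d)\le\alpha C$ for every $d$. ∎

## VII. Real Time Coding with Limited Lookahead: Without Feedback

### A. A Bound for Every Channel

**Theorem 8.** For every channel, $F^{NF}(d)\le(d+1)E_0(\alpha/(d+1))$. In particular,
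$$\alpha C-F^{NF}(d)\ge\frac{\alpha^2V}{2(d+1)}-O(d^{-2}).$$

*Proof.* Repeat the construction of Theorem 3, using $W^{\alpha/(d+1)}$ in all $m+d$ slots. Then $(d+1)p_t+\alpha r_t\le G_0(d+1)$.

Fix $j$. Without feedback, the inputs before slot $j-d$ are determined by $(U^{j-1},\Omega)$. Draw new outputs for those inputs from $W$. Run the decoder on these new outputs together with the actual outputs of slots $j-d,\dots,j$.

This experiment differs from the true system only in those last $d+1$ slots. Hence (5) holds for the resulting estimate, with $A_j$ equal to the sum of $p_t$ over these slots. The estimate is a randomized function of $(U^{j-1},Y,\Omega)$, so the same bound holds for $\alpha\tilde h(U_j|U^{j-1},Y,\Omega)$.

Sum over $j$ and apply the chain rule. Each $p_t$ is counted at most $d+1$ times, so
$$mnF\le(m+d)\,n\,G_0(d+1)+O(\log n).$$
Let $n\to\infty$ and then $m\to\infty$. The second claim follows from Lemma 1. ∎

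### B. Channels with Positive Transition Probabilities

Suppose that every entry of $W$ is at least $w>0$. Let $W^{(\xi)}$ denote $W$ followed by an independent erasure of probability $\xi\in(0,1)$. Its capacity is $(1-\xi)C$.

**Lemma 9.** Put $\rho=\xi^2/(w(1-\xi))$ and $b=(1+\rho)\log(1/w)$. Consider $M$ equiprobable messages, encoded without feedback into words of length $N$. Suppose that a function of the message can be decoded over $W$ with error probability $p$. Then, for every $\tau>0$, it can be decoded over $W^{(\xi)}$ with error probability at most
$$M^\rho e^\tau p+e^{-\tau^2/(2Nb^2)}.$$

The proof is in Appendix D.

**Theorem 10.** If all entries of $W$ are positive, there are $c_3,c_4>0$ such that for all $d\ge1$,

$$
\frac{c_3}{\sqrt d}\le\alpha C-F^{NF}(d)\le\frac{c_4}{\sqrt d}.
$$

*Proof. Achievability.* Put $k=\lfloor d/2\rfloor+1$. Quantize each of $k$ consecutive symbols to $\lceil e^{nR}\rceil$ levels. Send the block in the $k$ slots that end at its first deadline. This requires lookahead $2k-2\le d$.

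By the random coding bound [21, Section 5.6], the error probability is $O(e^{-kn(E_0(\rho)-\rho R)})$ for any $0<\rho\le1$. The choice $R=kE_0(\rho)/(\alpha+k\rho)$ balances this against the quantization loss and gives exponent $\alpha R$. Take $\rho=k^{-1/2}$. Since $E_0(\rho)\ge\rho C-O(\rho^2)$, we obtain $R\ge C-O(k^{-1/2})$.

*Converse.* Choose $\xi\in(0,1)$ such that
$$\rho=\frac{\xi^2}{w(1-\xi)}=\frac{\alpha}{e(d+1)}.$$
Then $\xi$ has order $d^{-1/2}$. We show that $F^{NF}(d)\le\alpha(1-\xi)C$, by showing that a good code remains decodable over $W^{(\xi)}$.

Take $F$ and a group of $m$ symbols as in Note 1. Fix an integer $J$ and $0<\varepsilon<F/3$, and put
$$M=\Big\lceil\exp\frac{n(F-3\varepsilon)}{\alpha(J+1)}\Big\rceil.$$

Expand each symbol in base $2M$. For $1\le r\le J$, write digit number $J+1-r$ of $U_i$ as $2B_{i,r}$ plus a parity bit. Add all parities, and all digits after the $J$-th, to $\Omega$. The $B_{i,r}$ are then independent, uniform on $M$ values, and independent of $\Omega$.

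Two values of $U_i$ that are compatible with $\Omega$ and differ in $B_{i,r}$ are at least $(2M)^{-(J+1-r)}$ apart. Round $\hat U_i$ to the nearest compatible value. By Markov's inequality, this recovers $B_{i,r}$ with error probability at most

$$
2^\alpha(2M)^{\alpha(J+1-r)}\delta\le M^{-\alpha r}e^{-2\varepsilon n}\tag{13}
$$

for large $n$.

Put $\gamma=1+1/d$. Order the digits by increasing $i-\log_\gamma r$, breaking ties arbitrarily. In this order, the coarse digits of later symbols precede the fine digits of earlier ones.

Condition on $\Omega$ and on the digits preceding $B_{i,r}$. The inputs through slot $i$ depend only on remaining digits $B_{i',r'}$ with $i'\le i+d$ and $r'\le r\gamma^{i'-i}$. Their number is at most

$$
r\sum_{l\le d}\gamma^l=r(d+1)(1+1/d)^d\le e(d+1)r.
$$

The conditional code thus has at most $M^{e(d+1)r}$ equiprobable messages. The $\rho$-th power of this number is $M^{\alpha r}$.

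Apply Lemma 9 with $\tau=\varepsilon n$ and length at most $(m+d)n$, and average over the conditioning. By (13), given $\Omega$ and the preceding digits, $B_{i,r}$ is decodable over $W^{(\xi)}$ with vanishing error probability.

There are only $mJ$ digits. Successive decoding therefore recovers all of them from $\Omega$ and $(m+d)n$ uses of $W^{(\xi)}$. Fano's inequality gives
$$mJ\log M\le(m+d)n(1-\xi)C+o(n).$$
Let $n\to\infty$, then $m,J\to\infty$ and $\varepsilon\to0$. We obtain $F\le\alpha(1-\xi)C$. ∎

## VIII. Summary of the Results

The table lists the gap between Shannon's exponent and the best exponent at lookahead $d$.

| Feedback | Channel | Gap | Theorem |
|---|---|---|---|
| Present | Any | At least $\alpha C-\Phi(d)$ | 3 |
| Present | Erasure | Exactly $\alpha C-\Phi(d)$ | 5 |
| Present | $V>0$ | $\Theta(e^{-2Cd/(\alpha V)})$ | 6 |
| Present | $V=0$ | Zero for large $d$ | 6 |
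| Absent | $V>0$ | $\Omega(1/d)$ | 8 |
| Absent | All entries positive | $\Theta(d^{-1/2})$ | 10 |

The exponential law can be read from (1). Over a run of $m$ deadlines, channel fluctuations cost about $\sum_{k\le m}\alpha^2V/(2k)$, which grows as $\log m$. The lookahead supplies a reserve of about $d\alpha C$. The reserve is exhausted only when $m$ is of order $e^{2Cd/(\alpha V)}$, and the loss is then shared among that many symbols.

## IX. Conclusion

At high resolution, the real time coding problem with feedback has a closed form solution on erasure channels, for every lookahead. On every discrete memoryless channel of positive dispersion, its exponent approaches Shannon's limit exponentially, at a rate set by the ratio of capacity to dispersion. Block codes, and codes without feedback, approach that limit only polynomially.

These results take $n\to\infty$ at fixed $d$, and do not determine the distortion at a fixed $n$. We have also not determined whether $F(d)=\Phi(d)$ on the binary symmetric channel, or the leading constant in Theorem 10.

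## Appendix A: Proof of Lemma 1

Let $\mathcal X^*=\{x:\mathrm{KL}(W_x\|P^*)=C\}$. The capacity-achieving inputs are exactly the nonnegative vectors $Q$ on $\mathcal X^*$ with $\sum_xQ(x)W_x=P^*$. Hence $V$ is the value of a linear program. By duality, there is a function $\lambda$ on $\mathcal Y$ with
$$\mathsf E_{P^*}\lambda=V,\qquad\mathsf E_{W_x}\lambda\le V_x\quad(x\in\mathcal X^*).$$

For small $\rho$, the function $R=P^*\cdot(1+\rho(V-\lambda)/2)$ is a probability distribution. With this $R$, a Taylor expansion of the expression maximized in (2) gives

$$
\rho\,\mathrm{KL}(W_x\|P^*)-\frac{\rho^2}{2}\big(V_x+V-\mathsf E_{W_x}\lambda\big)+O(\rho^3).
$$

For $x\in\mathcal X^*$, this is at most $\rho C-\rho^2V/2+O(\rho^3)$. For the other letters, the same bound holds for small $\rho$, because the linear coefficient is below $C$. ∎

## Appendix B: Proof of Lemma 2

We have $\alpha C-\Phi_G(d)=\sup_mS_m/m$, where
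$$S_m=\sum_{k\le m}(\alpha C-G(k))-dG(m).$$

(i) For a constant $c_0>0$, we have $S_m\ge a\log m-c_0-\alpha Cd$. The choice $m=\lceil\exp((\alpha Cd+c_0+a)/a)\rceil$ gives $S_m/m\ge a/m$.

(ii) For a constant $c_0$, the sum in $S_m$ is at most $a\log m+c_0$, and $G(m)\ge\alpha C-c_0/m$. If $d$ is large and $m<d$, then
$$S_m\le a\log d+c_0-dG(1)<0.$$
If $m\ge d$, then $S_m\le a\log m-y$, where $y=\alpha Cd-2c_0$. The maximum of $(a\log m-y)/m$ over $m>0$ is $ae^{-1-y/a}$. Enlarging the constant covers the remaining values of $d$. ∎

## Appendix C: Proof of Lemma 7

By symmetry, let $I$ have length $v\le1/2$. Since $P^*=vW_I+(1-v)W_{I^c}$, the Cauchy–Schwarz inequality gives

$$
1-\sum_y\sqrt{W_I(y)W_{I^c}(y)}\ge\tfrac18\|W_I-W_{I^c}\|_1^2\ge\tfrac18\|W_I-P^*\|_1^2.
$$

The function $g(v)=\mathsf E\|W_I-P^*\|_1^2$ extends continuously to $[0,1/2]$, where an arc of length zero means a point. We have $g(0)>0$ because $C>0$.

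Suppose that $g(v)=0$ for some $v>0$. Then $W_I$ is constant in the position of $I$. Differentiating in that position shows that the assignment of rows to the circle is invariant, almost everywhere, under rotation by $v$. But each row occupies one proper arc, and no proper arc is invariant under a nontrivial rotation.

Thus $g$ is positive on a compact interval, and so has a positive minimum. ∎

## Appendix D: Proof of Lemma 9

The receiver of $W^{(\xi)}$ maintains the posterior distribution of the message. Let $P_t$ be the posterior average of the rows $W_{x_t}$ before use $t$. The receiver replaces an erasure at time $t$ by a sample from $P_t$, and runs the given decoder on the completed sequence $\bar Y$. The posterior is updated from the original outputs only.

Given the message and the past, $\bar Y_t$ has law $K_t=(1-\xi)W_{x_t}+\xi P_t$. Define

$$
\mathcal L=\sum_t\log\frac{K_t(\bar Y_t)}{W_{x_t}(\bar Y_t)},\qquad
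\mathcal I=\sum_{t\text{ unerased}}\log\frac{W_{x_t}(\bar Y_t)}{P_t(\bar Y_t)}.
$$

By Bayes' rule, $e^{\mathcal I}/M$ is the final posterior probability of the true message. Hence $\mathcal I\le\log M$.

Bound relative entropy by chi-square divergence, and use $\|P-P'\|_2^2\le\frac12\|P-P'\|_1^2$ together with Pinsker's inequality. This gives

$$
\mathrm{KL}(K_t\|W_{x_t})\le\frac{\xi^2}{w}\|P_t-W_{x_t}\|_2^2\le\rho(1-\xi)\,\mathrm{KL}(W_{x_t}\|P_t).
$$

Thus, given the message, the partial sums of $\mathcal L-\rho\mathcal I$ form a supermartingale. Its increments are at most $b$ in absolute value. By Azuma's inequality,
$$\Pr\{\mathcal L>\rho\log M+\tau\}\le e^{-\tau^2/(2Nb^2)}.$$

Under the measure reweighted by $e^{-\mathcal L}$, each $\bar Y_t$ has law $W_{x_t}$ given the message and the past. So $\mathsf E[e^{-\mathcal L}\mathbf 1_{\text{error}}]=p$. The probability of an error together with $\mathcal L\le\rho\log M+\tau$ is therefore at most $M^\rho e^\tau p$. Adding the two bounds proves the lemma. ∎
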